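\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\OGr}{OGr}

\title[A short proof for the flop of type $G_2^\dagger$]
{A short proof of the derived equivalence for the simple flop of type $G_2^\dagger$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
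Hara proved that the two sides of the local simple flop of type $G_2^\dagger$ are
derived equivalent, linearly over the base and compatibly with pushforward to the base.
We give a short proof. Both derived categories are the quotient of the derived category
of the common blow-up by one list of twelve sheaves, and this list is symmetric in the
two sides. Beyond the theorems of Orlov and Kapranov, the only cohomology needed is that
of line bundles on a plane and on a quadric. The proof applies to every model of the
flop, not only the local one.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$ and write $D(X)=D^b(\operatorname{coh}X)$. All functors are
derived.

The simple flop of type $G_2^\dagger$ was found by Kanemitsu \cite{Kan}. Its local model
is
\[
X_+=\Tot_{H_+}\cG_+^\vee(-1)\ \xrightarrow{\ f_+\ }\ \Spec R\
\xleftarrow{\ f_-\ }\ X_-=\Tot_{H_-}\cG_-^\vee(-1),
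\]
where $\cG_\pm$ are Ottaviani bundles on five-dimensional quadrics $H_\pm$, and
$R=H^0(X_\pm,\cO)$. We recall the construction in Section~\ref{sec:flop}. Our purpose is
to give a simpler proof of the following theorem.

\begin{thm}[Hara {\cite[Theorem 1.2]{Hara}}]\label{thm:hara}
There is an $R$-linear exact equivalence $\Phi\colon D(X_+)\to D(X_-)$ such that
$f_{+*}\simeq f_{-*}\circ\Phi$.
\end{thm}

\subsection*{Previous work}
Hara's proof uses tilting bundles. He computes the cohomology of several infinite
families of bundles, using Borel--Bott--Weil for $\mathrm{Spin}(7)$ and tensor product
decompositions. He then corrects Kapranov's bundle by an extension, and matches the
extensions on the two sides through an auxiliary bundle of rank five.

Independently, Xie \cite[\S4]{Xie} obtained an equivalence $D(X_+)\simeq D(X_-)$ by the
mutation method of Kuznetsov \cite{Kuz} and Ueda \cite{Ueda}. This method also applies to
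other models of the flop and to families. The argument is a sequence of chessboard moves.
On the $X_+$ side alone it makes four Serre-functor moves, in both directions, rearranges
the collection in between, and computes a mutation of the spinor bundle. Xie's theorem
does not include the compatibility with $f_{\pm*}$, and Hara \cite[\S1.4.3]{Hara} remarks
that it is unclear whether an equivalence obtained by mutations can be modified to
satisfy it.

\subsection*{What is new}
Let $\phi_\pm\colon\wX\to X_\pm$ be the common blow-up. We write down a single
subcategory $\cM\subset D(\wX)$ such that the two plain pullbacks
\[
D(X_+)\xrightarrow{\ \phi_+^*\ }D(\wX)/\cM\xleftarrow{\ \phi_-^*\ }D(X_-)
\]
are equivalences (Theorem~\ref{thm:main}). This has three advantages.
\begin{itemize}
\item The proof moves one block of three line bundles, once, by Serre duality. Since
$\cM$ is symmetric, there is nothing to compute on the second side and nothing to match.
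\item No representation theory, tilting bundle or extension class is used, and no
mutation or nonzero $\operatorname{Ext}$ group has to be computed.
\item The $R$-linearity and the compatibility with $f_{\pm*}$ are immediate, and they
hold in every model of the flop. To my knowledge the compatibility was previously known
only for local models.
\end{itemize}

The use of Orlov's formula together with Serre duality follows \cite{Kuz,Ueda,Xie}. The
tautological sequences \eqref{eq:taut} are used in both \cite{Hara} and \cite{Xie}, and
the line bundle cases of the Lemma below occur in \cite{Xie}; we prove all of these here.
Quotients of the derived category of a correspondence appear, in a different role, in
\cite{BB}. Hara's tilting bundles also give a noncommutative crepant resolution of $R$.
That is a separate corollary in \cite{Hara}, and we do not reprove it.

\section{The flop and the statement}\label{sec:flop}

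\subsection*{The roof}
We recall the construction as it is given in \cite[\S\S1.2, 2.1]{Hara}. The two
components $Q_\pm$ of $\OGr(4,8)$ are six-dimensional quadrics. Their tautological
subbundles $\cS_\pm$ have rank $4$ and determinant $\cO(-2)$. On a smooth hyperplane
section $H_\pm\subset Q_\pm$, the bundle $\cS_\pm$ restricts to the spinor bundle $\cS$
of the five-dimensional quadric, which satisfies $\cS(1)\simeq\cS^\vee$ \cite{Ott88}.

An isotropic $3$-space lies in exactly one isotropic $4$-space of each family. Hence
$Z=\OGr(3,8)$ embeds in $Q_+\times Q_-$, and $Z\to Q_\pm$ is the bundle of hyperplanes in
$\cS_\pm$. Let $\cV$ be the tautological subbundle of rank $3$ on $Z$, and put
$\cO(a,b)=\cO(a)\boxtimes\cO(b)$. We omit pullbacks and restrictions of these bundles from
the notation. There are exact sequences
\begin{equation}\label{eq:taut}
0\to\cV\to\cS_+\to\cO(-1,1)\to0,\qquad 0\to\cV\to\cS_-\to\cO(1,-1)\to0 .
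\end{equation}
Indeed, $L_\pm=\cS_\pm/\cV$ are the two isotropic lines in the hyperbolic plane
$\cV^\perp/\cV$, so $L_-\simeq L_+^{-1}$. Thus
$L_+^2\simeq\det\cS_+\otimes(\det\cS_-)^{-1}\simeq\cO(-2,2)$, and $\Pic Z$ is torsion
free.

The \emph{roof of type $G_2^\dagger$} is the sevenfold $W=Z\cap(H_+\times H_-)$, with its
projections $\pi_\pm\colon W\to H_\pm$. By \eqref{eq:taut}, the equation of $H_-$ gives a
section of $\cS_+(1)$. This section vanishes nowhere, because $H_-$ contains no $\PP^3$.
Its cokernel on $H_+$ is an Ottaviani bundle $\cG_+$, and every Ottaviani bundle arises
in this way up to an automorphism of the quadric \cite{Ott88,Ott90}. So $\pi_+$ is the
$\PP^2$-bundle $\PP(\cG_+)$, with tautological quotient $\cO(0,1)$. Likewise $\pi_-$ is
$\PP(\cG_-)$, with tautological quotient $\cO(1,0)$. Since $\omega_{H_+}=\cO(-5)$ and
$\det\cG_+=\cO(2)$, we have
\[
\omega_W\simeq\cO(-3,-3).
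\]

\subsection*{Models}
A \emph{model} of the flop is a diagram of smooth varieties
$X_+\xleftarrow{\phi_+}\wX\xrightarrow{\phi_-}X_-$ in which $\phi_\pm$ is the blow-up of
a copy of $H_\pm$ in $X_\pm$, the two blow-ups have the same exceptional divisor
$i\colon W\hookrightarrow\wX$, and $\phi_\pm|_W=\pi_\pm$. The normal bundle of $W$ has
degree $-1$ on the fibres of both projections. Therefore
\[
\cO_W(W)\simeq\cO(-1,-1),\qquad \omega_{\wX}|_W\simeq\cO(-2,-2).
\]
We put $R=H^0(\wX,\cO)=H^0(X_\pm,\cO)$. The local model is the case
$\wX=\Tot_W\cO(-1,-1)$, which is the blow-up of $\Tot\cG_\pm^\vee(-1)$ along its zero
section.

\begin{thm}\label{thm:main}
In any model of the flop, let $\cM\subset D(\wX)$ be the triangulated subcategory
generated by the images under $i_*$ of the twelve bundles
\begin{equation}\label{eq:list}
\cV(-2,-2),\quad \cV^\vee(-1,-1),\quad
\cO(a,b)\ \text{ with }\min(a,b)\in\{-2,-1\},\ |a-b|\le2 .
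\end{equation}
\begin{enumerate}
\item The functors $\Psi_\pm\colon D(X_\pm)\xrightarrow{\phi_\pm^*}D(\wX)\to D(\wX)/\cM$
are $R$-linear exact equivalences.
\item If $f_\pm\colon X_\pm\to Y$ are proper morphisms of varieties with
$f_+\phi_+=f_-\phi_-$, then $\Phi=\Psi_-^{-1}\Psi_+$ satisfies
$f_{+*}\simeq f_{-*}\circ\Phi$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:hara} is the case of the local model, with $Y=\Spec R$.

\section{Standard facts}

Put $\cD=D(\wX)$ and $\Hom^\bullet(E,F)=\bigoplus_k\Hom(E,F[k])$. Angle brackets denote a
semiorthogonal decomposition, with no morphisms from later terms to earlier ones. We write
$\cE^\perp=\{E:\Hom^\bullet(\cE,E)=0\}$ and ${}^\perp\cE=\{E:\Hom^\bullet(E,\cE)=0\}$. A
bundle is \emph{acyclic} if all its cohomology groups vanish.

\medskip\noindent
\textbf{(F1) Orlov's blow-up formula} (\cite{Orl}; see \cite[\S6]{BS} for the
non-projective case). We have $\phi_{+*}\phi_+^*\simeq\mathrm{id}$, the functors
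$i_*(\pi_+^*(-)\otimes\cO_W(kW))$ are fully faithful, and
\[
\cD=\big\langle\, i_*\big(\pi_+^*D(H_+)\otimes\cO_W(2W)\big),\
i_*\big(\pi_+^*D(H_+)\otimes\cO_W(W)\big),\ \phi_+^*D(X_+)\,\big\rangle .
\]

\noindent
\textbf{(F2) Kapranov's collection} \cite{Kap}. The five-dimensional quadric has the full
exceptional collections
\[
\langle\cO(-2),\cO(-1),\cS,\cO,\cO(1),\cO(2)\rangle
\quad\text{and}\quad
\langle\cO(-2),\cO(-1),\cO,\cS^\vee,\cO(1),\cO(2)\rangle .
\]
(The second is the first twisted by $\cO(1)$, with $\cO(3)$ moved to the front by Serre
duality.)

\medskip\noindent
\textbf{(F3) Bundles on a divisor.} Let $F,G$ be vector bundles on $W$. The usual
triangle $F(-W)[1]\to i^*i_*F\to F$ and adjunction show that
\begin{equation}\label{eq:crit}
\Hom^\bullet(i_*F,i_*G)=0\quad\text{if $F^\vee\otimes G$ and $F^\vee\otimes G(-1,-1)$
are acyclic.}
\end{equation}
The right adjoint of $i_*$ is $E\mapsto i^*E(-1,-1)[-1]$. So for every $E\in\cD$, Serre
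duality on the projective variety $W$ gives
\begin{equation}\label{eq:serre}
\Hom(E,i_*F)^*\simeq\Hom_W\big(F,\,i^*E(-3,-3)[7]\big)
\simeq\Hom\big(i_*(F(2,2)),\,E[8]\big).
\end{equation}
The same adjunction shows that $\Hom^\bullet(i_*F,E)$ is finite-dimensional.

\medskip\noindent
\textbf{(F4) Formal properties.} Let $\cE\subset\cD$ be generated by a finite exceptional
collection $(E_j)$, with $\Hom^\bullet(E_j,E)$ finite-dimensional for all $E\in\cD$. Then
$\cD=\langle\cE^\perp,\cE\rangle$ \cite[\S3]{Bon}. In any semiorthogonal decomposition
with two terms, each term maps by an equivalence to the Verdier quotient by the other.

\section{Proof of Theorem~\ref{thm:main}}

The following lemma is the only computation.

\begin{lem}
$\Hom^\bullet\big(i_*(F(-2,-2)),\,i_*\cO(-3,-1)\big)=0$ for
$F=\cV,\ \cO,\ \cO(1,0),\ \cO(2,0)$.
\end{lem}

\begin{proof}
By \eqref{eq:crit}, it suffices to show that $F^\vee(-1,1)$ and $F^\vee(-2,0)$ are
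acyclic. The following bundles on $W$ are acyclic:
\begin{itemize}
\item $\cO(a,b)$ and $\cS_-^\vee(a,b)$ for $a\in\{-1,-2\}$ and any $b$, since they are
acyclic on the fibres $\PP^2$ of $\pi_-$;
\item $\cO(a,0)$ and $\cO(0,a)$ for $-4\le a\le-1$, since $\cO(a)$ is acyclic on the
quadrics $H_\pm$;
\item $\cO(-3,1)$, since it is Serre dual to $\cO(0,-4)$.
\end{itemize}
This settles the three line bundles. For $F=\cV$, the second sequence in \eqref{eq:taut}
gives
\[
\cV^\vee(-1,1)\simeq\cS_-^\vee(-1,1)/\cO(-2,2),\qquad
\cV^\vee(-2,0)\simeq\cS_-^\vee(-2,0)/\cO(-3,1),
\]
and all four bundles on the right-hand sides are in the list.
\end{proof}

From now on we regard bundles on $W$ as objects of $\cD$ through $i_*$, and we put
$\cB=\phi_+^*D(X_+)$.

\subsection*{Step 1: split off three line bundles}
By (F1) and (F2), $\cD$ has a semiorthogonal decomposition that consists of the following
twelve exceptional objects, read row by row, followed by $\cB$:
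\[
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{4pt}
\begin{array}{llllll}
\underline{\cO(-4,-2)},&\underline{\cO(-3,-2)},&\cS_+(-2,-2),&\cO(-2,-2),&\cO(-1,-2),&\cO(0,-2),\\
\underline{\cO(-3,-1)},&\cO(-2,-1),&\cO(-1,-1),&\cS_+^\vee(-1,-1),&\cO(0,-1),&\cO(1,-1).
\end{array}
\]
Let $\cA$ be generated by the three underlined objects. Let $\cC$ be generated by the
other nine, with $\cS_+(-2,-2)$ replaced by $\cV(-2,-2)$. The first sequence in
\eqref{eq:taut} gives
\[
0\to\cV(-2,-2)\to\cS_+(-2,-2)\to\cO(-3,-1)\to0 .
\]
So $\cA$ and $\cC$ together generate the same category as the twelve objects, and $\cC$
lies in the category generated by the last ten.

It follows that there are no morphisms from $\cC$ to the first two underlined objects.
There are none to the third, $\cO(-3,-1)$, either. For the four generators of $\cC$ from
the first row this is the Lemma, and the five from the second row come after
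$\cO(-3,-1)$ in the collection. Hence
\[
\cD=\langle\cA,\cC,\cB\rangle .
\]

\subsection*{Step 2: move them to the other end}
The category $\cA'=\cA\otimes\omega_{\wX}^{-1}$ is generated by the exceptional collection
\[
\cO(-2,0),\quad\cO(-1,0),\quad\cO(-1,1).
\]
By \eqref{eq:serre} we have $(\cA')^\perp={}^\perp\cA=\langle\cC,\cB\rangle$. So (F4)
gives
\begin{equation}\label{eq:sod}
\cD=\langle\cC,\cB,\cA'\rangle .
\end{equation}
The dual of the first sequence in \eqref{eq:taut} gives
\[
0\to\cO(0,-2)\to\cS_+^\vee(-1,-1)\to\cV^\vee(-1,-1)\to0 .
\]
Since $\cO(0,-2)$ is a generator of $\cC$, we may replace the generator
$\cS_+^\vee(-1,-1)$ of $\cC$ by $\cV^\vee(-1,-1)$. The generators of $\cC$ and $\cA'$ are
then $\cV(-2,-2)$, $\cV^\vee(-1,-1)$ and the ten line bundles $\cO(a,b)$ marked in this
table:
\[
\begin{array}{r|cccc}
 & a=-2 & a=-1 & a=0 & a=1\\ \hline
b=-2 & \cC & \cC & \cC & \\
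b=-1 & \cC & \cC & \cC & \cC\\
b=0 & \cA' & \cA' & & \\
b=1 & & \cA' & &
\end{array}
\]
This is exactly the list \eqref{eq:list}. Thus $\cM=\langle\cC,\cA'\rangle$.

\subsection*{Step 3: pass to the quotient}
Divide \eqref{eq:sod} first by $\cA'$ and then by $\cC$. By (F4), the natural functors
\[
\cB\longrightarrow\langle\cC,\cB\rangle/\cC\longrightarrow(\cD/\cA')/\cC=\cD/\cM
\]
are equivalences. Hence $\Psi_+$ is an exact equivalence.

Our hypotheses are symmetric in the labels $+$ and $-$. Exchanging the labels leaves $\cV$
unchanged and replaces $\cO(a,b)$ by $\cO(b,a)$, so it preserves the list \eqref{eq:list}.
Hence $\Psi_-$ is an exact equivalence as well.

A Verdier quotient of an $R$-linear category is $R$-linear, and so are the quotient
functor and the pullbacks $\phi_\pm^*$. Thus $\Psi_\pm$, and hence $\Phi$, are $R$-linear.
This proves~(1).

For (2), put $g=f_+\phi_+=f_-\phi_-$. We have $\phi_{+*}\cC=0$, because
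$\cC\subset\cB^\perp$. We have $\phi_{-*}\cA'=0$, because the generators of $\cA'$ have
degree $-1$ or $-2$ on the fibres of $\pi_-$. So $g_*$ kills $\cM$ and descends to a
functor $\gamma\colon\cD/\cM\to D(Y)$. It satisfies
\[
\gamma\circ\Psi_\pm\simeq f_{\pm*}\phi_{\pm*}\phi_\pm^*\simeq f_{\pm*}.
\]
Therefore $f_{-*}\circ\Phi\simeq\gamma\,\Psi_-\Psi_-^{-1}\Psi_+\simeq f_{+*}$. This proves
Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:hara}. \qed

\end{document}
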